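\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Hh}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}}

\title{A densely defined backward heat flow on the loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat flow on the loop space of a closed Riemannian manifold $M$ is only a
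semi-flow. We prove that it can nevertheless be run backward, for all time, from
a dense set of loops, whenever $M$ has nonpositive curvature, has positive
curvature, or is a symmetric space. In particular, every time-$T$ map has dense
range. This is the analogue for the heat flow of the Bardos--Tartar conjecture
for the Navier--Stokes equations. The last two cases follow from a convex hull
theorem, which assumes positive curvature only along a single closed geodesic or
flat.
\end{abstract}

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold of dimension $n$, with distance
$d$, curvature tensor $R$ and sectional curvature $\sec$. Set $S^1=\R/\Z$. On the
{\bf loop space} $\Lambda M=W^{1,2}(S^1,M)$ the {\bf heat equation}
\begin{equation}\label{heat}
   \p_su-\nabla_t\p_tu=0
\end{equation}
generates a continuous semi-flow $\varphi_s$, $s\ge0$, called the
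{\bf heat flow}; see \cite{Ot,We}. It is the downward $L^2$ gradient flow of the
energy.

We call a loop $\gamma$ {\bf eternal} if $\gamma=u(0,\cdot)$ for a smooth
solution $u:\R\times S^1\to M$ of \eqref{heat}. The set $\Ee$ of eternal loops is
the natural domain of the backward heat flow. It contains the closed geodesics
and their unstable manifolds. Since it consists of smooth loops, it is meagre in
$\Lambda M$. Our subject is its closure $\overline\Ee$.

\subsection{Some history}

Unstable manifolds, which are finite dimensional, are the classical source of
backward solutions; see \cite{CM} for a general treatment. Weber \cite{We}
obtained backward information on open sets. He replaced the missing backward flow
by the preimages under $\varphi_T$ and proved a $\lambda$-Lemma for them near a
nondegenerate critical point. Away from critical points there is a more basic
question: is the preimage of an open set even nonempty?

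For the two-dimensional Navier--Stokes equations, density of the range of the
time-$T$ map is the conjecture of Bardos and Tartar \cite{BT}. In the periodic
case, density in a weaker norm was shown in \cite{CFKM}. The recent preprint
\cite{BLT} proves the conjecture. The range is also dense for semilinear heat
equations with globally Lipschitz nonlinearity \cite{FPZ}.

With a superlinear term the opposite often happens. For the
Kuramoto--Sivashinsky equation, only solutions on the global attractor exist for
all negative times \cite{KM}; see also \cite{GT}. For the Ginzburg--Landau
approximation $\p_su=\p_t^2u+\eps^{-2}(1-|u|^2)u$ of the heat flow in a sphere,
the maximum principle shows that the range of the time-$T$ map is bounded.
Equation \eqref{heat} is quadratic in $\p_tu$, and we know of no density result
for it when $M$ is not flat. The nearest geometric statement concerns a different
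flow. On the based loop group of a compact semisimple Lie group, the unstable
manifolds of the K\"ahler gradient of the energy make up the polynomial loops,
and these are dense \cite[\S3.5, \S8.9]{PS}.

\subsection{Main results}

\begin{theorem}[Density]\label{thm:density}
Assume that
{\rm (a)} $\sec\le0$, or
{\rm (b)} $\sec>0$, or
{\rm (c)} $M$ is a symmetric space.
Then the eternal loops are dense in $\Lambda M$.
\end{theorem}

The theorem covers all components of $\Lambda M$ and requires no pinching or
genericity. Case (c) includes the compact Lie groups with bi-invariant metrics.
Cases (b) and (c) follow from a result in which curvature enters only along a
closed geodesic or flat.

\begin{hypothesis}\label{hyp}
Let $\T=\R^k/\mathcal L$ be a flat torus with $1\le k<n$, and let $c:\T\to M$ be
a totally geodesic isometric immersion. Either $k=1$, or $M$ is symmetric and $c$
is a maximal flat. The first coordinate field $e_1$ satisfies $\sec(e_1,w)>0$ for
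every nonzero vector $w$ normal to $c$.
\end{hypothesis}

Let $\rho>0$ be the small constant of Lemma~\ref{le:convex} below. It depends
only on $M$.

\begin{theorem}[Convex hull]\label{thm:hull}
Assume Hypothesis~\ref{hyp}. Then there are a connected Riemannian $n$-manifold
$N$, possibly incomplete, and a local isometry $\pi:N\to M$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] The map $c$ lifts to a map $\tilde c:\T\to N$.
\item[\rm(ii)] Suppose $x,y\in N$ are joined by a path whose projection has
diameter less than $\rho$. Then the minimal geodesic from $\pi(x)$ to $\pi(y)$
lifts to a path from $x$ to $y$.
\item[\rm(iii)] Every smooth loop in $N$ projects to an element of
$\overline\Ee$.
\end{enumerate}
In particular, $\overline\Ee$ has nonempty interior.
\end{theorem}

\begin{remark}[Zigzags]
Here is the idea. For any geodesic $c$, the map $c(e^{-s}\cos t)$ is an eternal
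solution. In backward time it folds up along longer and longer pieces of $c$. We
put many such folds into one loop and use each fold as a degree of freedom.

If $\sec\le0$, we switch at the tip of a fold to an asymptotic geodesic. The
resulting error is integrable in time, and the flow does not amplify it.

Under Hypothesis~\ref{hyp} each fold is unstable. A Carleman estimate allows us
to perturb all folds independently, by terms of size $\exp(-\kappa e^{-2s})$. In
forward time the folds collapse to a point, which we can steer within a
neighborhood of $c$. A slow modulation of the perturbations then produces loops
in place of points. These loops collapse in turn, to averages of their points.
Iterating over scales yields the convex hull $N$. The averaging is in the spirit
of convex integration \cite{Gr} and of the martingale approach to harmonic maps
\cite{Ke}.
\end{remark}

\subsection{Outlook}

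We do not know whether Theorem~\ref{thm:density} holds for every closed manifold,
and we do not treat the equation with a potential considered in \cite{We}. The
solutions we construct have unbounded energy as $s\to-\infty$. It remains open
whether, for simply connected $M$, the unstable manifolds alone are dense.

\subsection{Application}

\begin{corollary}
Let $M$ be as in Theorem~\ref{thm:density} and let $T>0$.
\begin{enumerate}
\item[\rm(a)] The preimage under $\varphi_T$ of every nonempty open set is
nonempty.
\item[\rm(b)] Every trajectory $[0,T]\to\Lambda M$ is a uniform limit of
restrictions of eternal trajectories.
\item[\rm(c)] The set $\Ee$ is dense in $C^\infty(S^1,M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds since $\Ee\subset\varphi_T(\Lambda M)$, and (b) since $\varphi$ is
continuous. For $s>0$ the map $\varphi_s$ is continuous into $C^\infty$ and
preserves $\Ee$. Moreover $\varphi_s\gamma\to\gamma$ in $C^\infty$ as $s\to0$ if
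$\gamma$ is smooth. This gives (c).
\end{proof}

By (c), a non-strict differential inequality that holds for all loops of age $T$
holds for all smooth loops. So on these manifolds the heat flow has no analogue
of the Li--Yau or Oleinik inequality.

\section{Toolbox}

We use linear parabolic theory without reference. Subscripts $s,t$ denote
derivatives, and $C$ denotes constants that may change from line to line.

Solutions of \eqref{heat} satisfy $(\p_s-\p_t^2)|u_t|^2\le0$. As a standard
consequence, a Lipschitz curve $\R\to M$ is the initial value of a unique forward
solution with bounded $u_t$. By regularity and uniqueness, this solution depends
continuously on the curve, for locally uniform convergence with a common
Lipschitz bound. If $u$ solves \eqref{heat} on $\R^2$ and has period $P$ in $t$,
then $u(s'+P^2s,Pt)$ is again a solution. Hence every rescaled slice
$t\mapsto u(s',Pt)$ lies in $\Ee$.

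\subsection{Comparing two solutions}

If $u,u'$ solve \eqref{heat} and $f$ is a function on $M\times M$, then
$(\p_t^2-\p_s)f(u,u')$ is the Hessian of $f$ in the direction $(u_t,u'_t)$. Set
$\delta=\frac12d^2$. For vectors $X,Y$ at nearby points, let $Z$ be the
difference of $Y$ and the parallel translate of $X$. The first and second
variation formulas give, along the geodesic of $M\times M$ with velocity $(X,Y)$,
\begin{equation}\label{hess}
   |\delta'|\le d\,|Z|,\qquad
   \delta''\ge|Z|^2-C_0d^2\bigl(|X|^2+|Y|^2\bigr).
\end{equation}
In a Hadamard manifold this holds globally with $C_0=0$. There $d$ itself is
convex, so $d(u,u')$ is a weak subsolution of the scalar heat equation.

Functions like the following one go back to J\"ager and Kaul \cite{JK}; see also
\cite{Ke}.

\begin{lemma}\label{le:convex}
For sufficiently small $\rho>0$, every ball $B=B_{2\rho}(p)$ is convex, the
function $d(p,\cdot)^2$ is convex on $B$, and there is a smooth convex function
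$\Theta$ on $B\times B$ with $\frac12d^2\le\Theta\le d^2$.
\end{lemma}

\begin{proof}
Set $q=\delta(p,x)+\delta(p,y)$, $b=4(C_0+1)$ and $\Theta=e^{bq}\delta$. Along
unit speed geodesics $|q'|\le3\rho$ and $q''\ge\frac12$. Hence
$e^{-bq}\Theta''\ge|Z|^2-6b\rho\,d|Z|+d^2\ge0$ if $3b\rho\le1$.
\end{proof}

\begin{lemma}\label{le:C0}
A smooth loop $\gamma$ that is a uniform limit of eternal loops $\gamma_i$ lies
in $\overline\Ee$.
\end{lemma}

\begin{proof}
Apply \eqref{hess} to $u=\varphi_s\gamma$ and $u'=\varphi_s\gamma_i$. Since $u_t$
is bounded and $|u_t'|\le|u_t|+|Z|$, we get
$(\p_s-\p_t^2)\delta\le C\delta-\frac12|Z|^2$ as long as $\delta$ is small. Thus
$\delta\to0$ uniformly and $Z\to0$ in $L^2$ on $[0,1]\times S^1$. Along a
subsequence, $\varphi_s\gamma_i\to\varphi_s\gamma$ in $W^{1,2}$ for almost every
$s$. Now let $s\to0$.
\end{proof}

\subsection{Chains of geodesics}

A {\bf line} in a Hadamard manifold $X$ is a complete unit speed geodesic. Two
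lines $c,c'$ are {\bf linked} at $\pm\infty$ if, after a shift of parameter,
\begin{equation}\label{link}
   d(c(r),c'(r))\le Ce^{\mp ar}\qquad\text{for some $a>0$ and all $r\in\R$.}
\end{equation}
Links at either end generate an equivalence relation. Its classes are the
{\bf chain classes}.

We need two facts from \cite{Ba}. Let $X$ be irreducible with $\dim X\ge2$.
Assume the duality condition: for every line $c$ there are isometries $g_i$ with
$g_i^{\pm1}x\to c(\pm\infty)$ for $x\in X$. A line has rank one if it has no
nonzero perpendicular parallel Jacobi field. This is an open condition.
\begin{enumerate}
\item[(R1)] Either $X$ is a symmetric space of noncompact type or it contains a
rank one line. This is the rank rigidity theorem \cite[Theorem C]{Ba}; see also
\cite{BS}.
\item[(R2)] Every rank one line is a limit of axes of isometries. Each endpoint
of a rank one axis is joined by a line to every other point at infinity
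\cite[Lemmas III.3.1--3.3]{Ba}.
\end{enumerate}

\begin{lemma}\label{le:chain}
Assume $\sec\le0$. Let $X$ be an irreducible non-Euclidean de Rham factor of the
universal cover $\tilde M$, and let $g$ be an isometry of $X$. Then there is a
$g$-invariant chain class whose lines cover $X$.
\end{lemma}

\begin{proof}
A finite index subgroup of the deck group preserves each factor. Being cocompact,
it satisfies the duality condition on $\tilde M$ \cite[III.1]{Ba}. By projection
the condition holds on $X$. So (R1) applies.

Suppose first that $X=G/K$ is symmetric, with $G$ connected and base point $o$.
Let $H$ be the unit vector dual to the direction of the sum of the positive
roots. It is regular, and it is fixed by every isometry that preserves $o$ and
the positive chamber. Hence the set of lines $c_a(r)=a\exp(rH)o$, $a\in G$, is
invariant under all isometries. It covers $X$. If $b$ lies in one of the two
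opposite horospherical subgroups, then $\exp(-rH)b\exp(rH)\to1$ exponentially at
one of the two ends, so $c_a$ and $c_{ab}$ are linked. These subgroups generate
$G$. Thus all $c_a$ lie in one chain class.

Now suppose that $X$ contains a rank one line. Call a point at infinity good if
it is an endpoint of a rank one axis. By (R2) there are infinitely many good
points. We claim that a line $c'$ asymptotic to a rank one axis $c$ of an
isometry $h$ is linked to $c$. The distance from $c'(r)$ to $c$ decreases to
zero, since otherwise a limit of the lines $h^{-i}c'$ would bound a flat strip
with $c$. Bounded Jacobi fields are parallel, so $c$ is a hyperbolic periodic
orbit of the geodesic flow of $X/\langle h\rangle$. Convergence to such an orbit
is exponential, which proves the claim.

Thus the lines ending at a good point $\xi$ lie in one class $\mathcal C$. They
cover $X$. Pick a good point $\eta\ne\xi,g\xi$. The lines from $\eta$ to $\xi$
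and from $\eta$ to $g\xi$ are linked at $-\infty$. Hence
$g\mathcal C=\mathcal C$.
\end{proof}

\subsection{The equation near a zigzag}

Assume Hypothesis~\ref{hyp} for the rest of this section, and regard $c$ as a map
on $\R^k$. Extend the coordinate fields to a parallel orthonormal frame along
$c$. This is possible also for $k>1$, because in a symmetric space $R(v,v')=0$
for $v,v'$ tangent to a flat. The normal exponential map gives Fermi coordinates
$\Phi$ on a tube about $\R^k\subset\R^n$. Holonomy gives a homomorphism
$\ell\mapsto O_\ell$ from $\mathcal L$ to $O(n)$ such that $O_\ell$ fixes $\R^k$
pointwise and $\Phi(O_\ell x+\ell)=\Phi(x)$.

On a thin tube the Christoffel symbols $\Gamma$ and their derivatives are
therefore bounded. Along $\R^k$ we have $\Gamma=0$ and, by the Jacobi equation,
$(\p_w\Gamma)(v,v)=R(w,v)v$ for $v\in\R^k$. Let $\theta:\R^2\to\R^k$ satisfy
$\theta_s=\theta_{tt}$. Then $\Phi(\theta+w)$ solves \eqref{heat} if and only if
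\begin{equation}\label{local}
   L_\theta w:=w_s-w_{tt}-V_\theta w=Q_\theta(w),
\end{equation}
where
\[
   V_\theta w=R(w,\theta_t)\theta_t,\qquad
   Q_\theta(w)=\Gamma(\theta+w)(\theta_t+w_t,\theta_t+w_t)-V_\theta w .
\]
The matrix $V_\theta$ is symmetric. As a function of $(w,w_t)$, the term
$Q_\theta$ vanishes to second order at zero, and near zero its derivatives are
$O(1+|\theta_t|^2)$.

Write $A=e^{-s}$ and $\theta_0=(A\cos t)\,e_1$. A {\bf zigzag} is a solution
$\theta:\R^2\to\R^k$ of $\theta_s=\theta_{tt}$ such that
\[
   |\p_t^j(\theta-\theta_0)|\le A^{1/2}\qquad\text{for $s\le0$ and $1\le j\le5$.}
\]
For $r\in\R$ let $R_1(r)$ be the matrix of $R(\cdot,e_1)e_1$ at $c(re_1)$. It
vanishes on $\R^k$ and is uniformly positive definite on $(\R^k)^\perp$. Let
$\theta^1$ be the first component of a zigzag. For $s\le0$ we have
\begin{equation}\label{V}
   V_\theta=v^2R_1(\theta^1)+V',\qquad v:=\theta^1_t ,
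\end{equation}
where $V'$ and its first derivatives are $O(A^{3/2})$. Indeed $V'=0$ if $k=1$,
and otherwise $R$ is constant in our frame. In the next subsection all constants
are independent of the zigzag.

\subsection{Carleman estimate and right inverse}

Fix $\kappa>0$ and set
\[
   \phi=\kappa A^2+\tfrac47A^{7/4},\qquad
   \lambda=-\phi_s=2\kappa A^2+A^{7/4},\qquad
   S=-\p_t^2+\lambda-V_\theta .
\]
Then $P:=e^\phi L_\theta e^{-\phi}=\p_s+S$. Choose $\eps\in(0,\frac18)$ so small
that $\lambda-V_\theta\ge\kappa A^2$ when $|\sin t|\le4\eps$ and $s$ is
sufficiently negative. The region $\Sigma=\{|\sin t|\le2\eps\}$ contains the tips
of the zigzag. We write $\|\cdot\|$ for the $L^2$ norm.

\begin{lemma}\label{le:carleman}
There is $s_0<0$ such that every smooth $\eta$ with compact support in
$\Omega=\{s<s_0\}$ satisfies
\[
   \|A^{1/2}\eta\|+\|A^{1/2}1_\Sigma\,\eta_t\|\le C\|P^*\eta\| .
\]
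\end{lemma}

\begin{proof}
The difficulty is that $\p_sV_\theta$ has size $A^3$. We avoid it by
differentiating along the level curves of $\theta^1$. Let $\chi_0(t)$ be a
periodic cutoff, supported in $\Sigma$ and equal to $1$ for $|\sin t|\le\eps$.
Set
\[
   \mu=\bigl(\chi_0+(1-\chi_0)|v|/A\bigr)^{1/2},\qquad b=2\mu_t/\mu,\qquad
   D=\p_s-b\p_t-\tfrac12b_t .
\]
For $s_0$ sufficiently negative, $\mu^{\pm1}$ and all derivatives of $\mu$ and
$b$ that occur below are bounded. The operator $D$ is skew and
$\mu^{-1}P\mu=D+S+O(1)$. So $\zeta=\mu\eta$ satisfies
$\mu P^*\eta=(S-D)\zeta+O(|\zeta|)$. Since
$[D,-\p_t^2]=-2\p_tb_t\p_t-\frac12b_{ttt}$, integration by parts gives
\[
   \|(S-D)\zeta\|^2\ge\|S\zeta\|^2+\langle[D,S]\zeta,\zeta\rangle
   =\|S\zeta\|^2+2\langle S\zeta,b_t\zeta\rangle
    +\langle H\zeta,\zeta\rangle+O(\|\zeta\|^2),
\]
where
\[
   H=\lambda_s-2b_t\lambda+2b_tV_\theta-(\p_s-b\p_t)V_\theta .
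\]

Off $\Sigma$ we have $b=v_t/v=\theta^1_s/\theta^1_t$. Hence
$(\p_s-b\p_t)\theta^1=0$ and $(\p_s-b\p_t)v=b_tv$. By \eqref{V}, the last two
terms of $H$ cancel up to $O(A^{3/2})$. Moreover
\[
   b_t=-\sin^{-2}t+O(A^{-1/2}),\qquad \lambda_s=-2\lambda+\tfrac14A^{7/4}.
\]
So $H\ge\frac15A^{7/4}$ off $\Sigma$.

On $\Sigma$ we only have $|H|\le CA^3$, but there $S$ is positive. Let $\chi(t)$
be a periodic cutoff, equal to $1$ on $\Sigma$ and supported in
$|\sin t|\le4\eps$. At each fixed time
\[
   \langle S\zeta,\chi^2\zeta\rangle
   \ge\|(\chi\zeta)_t\|^2+\kappa A^2\|\chi\zeta\|^2-C\|\zeta\|^2 .
\]
Apply Young's inequality, multiply by $A$ and integrate in $s$ to get
\begin{equation}\label{tips}
   \|A^{1/2}1_\Sigma\zeta_t\|^2+\|A^{3/2}1_\Sigma\zeta\|^2
   \le C\|A^{-1/2}S\zeta\|^2+C\|A^{1/2}\zeta\|^2 .
\end{equation}
For $s_0$ sufficiently negative all error terms are absorbed, and
$\|S\zeta\|^2+\|A^{7/8}\zeta\|^2\le C\|P^*\eta\|^2$. Together with \eqref{tips}
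this proves the lemma.
\end{proof}

For $\R^n$-valued functions define
\[
   |f|_{\kappa,\nu}=\sup_{s\le0,\;t\in\R}e^{\kappa A^2+\nu|t|}|f|,\qquad
   \|w\|_{\kappa,\nu}=|w|_{\kappa,\nu}+|w_t|_{\kappa,\nu}.
\]
The next proof combines H\"ormander's $L^2$ method \cite{Ho} with the weights of
Combes and Thomas \cite{CT}.

\begin{proposition}\label{prop:G}
Let $0<\kappa_-<\kappa<\kappa_+$ and let $s_0$ be sufficiently negative. For
every zigzag $\theta$ there is a linear right inverse $G_\theta$ of $L_\theta$ on
$\{s\le0\}$, defined for continuous $f$ with $|f|_{\kappa_+,0}<\infty$, such that
the following hold.
\begin{enumerate}
\item[\rm(a)] $\|G_\theta f\|_{\kappa_-,\nu}\le C|f|_{\kappa_+,\nu}$ for
$0\le\nu\le\frac12$.
\item[\rm(b)]
$\|e^\phi G_\theta f\|_{L^2(\Omega)}\le C\|e^\phi f\|_{L^2(\Omega)}$.
\item[\rm(c)] Suppose $\theta_i\to\theta$ in $C^\infty_{loc}$ and $f_i\to f$
locally uniformly, with $|f_i|_{\kappa_+,0}$ bounded. Then
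$G_{\theta_i}f_i\to G_\theta f$ locally uniformly, together with the first
$t$-derivatives.
\item[\rm(d)] The operators are equivariant under $t\mapsto t+2\pi$ and under
$(\theta,f)\mapsto(\theta+\ell,O_\ell f)$. If $V_\theta$ preserves a fixed
subspace $U\subset\R^n$, then $G_\theta$ preserves $U$-valued functions.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Hh_\theta$ be the completion of $C_c^\infty(\Omega)$ in the norm
$\|P^*\eta\|$. It embeds in $L^2$ by Lemma~\ref{le:carleman}. For
$f\in L^2(\Omega)$ there is a unique $\eta\in\Hh_\theta$ with
\begin{equation}\label{riesz}
   \langle P^*\eta,P^*\zeta\rangle=\langle f,\zeta\rangle
   \qquad\text{for all $\zeta\in\Hh_\theta$.}
\end{equation}
Then $K_\theta f:=P^*\eta$ defines a bounded right inverse of $P$.

Every bounded $1$-Lipschitz function of $t$ differs by at most $2\pi$ from a
smooth function $\psi$ such that $\psi_t$ is supported in $\Sigma$ and
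$|\psi_t|+|\psi_{tt}|\le C$. Write $e^{\mp\psi}P^*e^{\pm\psi}=P^*+E_\pm$. By the
factor $A^{1/2}$ in Lemma~\ref{le:carleman}, we have
$\|E_\pm\zeta\|\le\frac14\|P^*\zeta\|$ if $s_0$ is sufficiently negative. Set
$\zeta=e^\psi\eta$ and test \eqref{riesz} with $e^\psi\zeta$:
\[
   \tfrac7{16}\|P^*\zeta\|^2
   \le\langle(P^*+E_-)\zeta,(P^*+E_+)\zeta\rangle=\langle e^\psi f,\zeta\rangle .
\]
Thus $\|e^\psi K_\theta f\|\le C\|e^\psi f\|$. Let $1_j$ be the indicator of the
strip $2\pi j\le t<2\pi(j+1)$. It follows that
\begin{equation}\label{offdiag}
   \|1_jK_\theta1_l\|\le Ce^{-2\pi|j-l|}.
\end{equation}
Define $G_\theta f=e^{-\phi}\sum_lK_\theta(1_le^\phi f)$ on $\Omega$, and
continue it to $s=0$ by solving $L_\theta w=f$ forward. Then (b) is clear, and
(d) holds since \eqref{riesz} respects the symmetries. Interior estimates on
backward parabolic cylinders of radius $1/A$ turn \eqref{offdiag} into pointwise
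bounds for $G_\theta f$ and its $t$-derivative. They lose a fixed power of $A$,
which is absorbed because $\kappa_-<\kappa$. This gives (a).

By \eqref{offdiag} and interior H\"older estimates, (c) follows once we know that
$K_{\theta_i}f\to K_\theta f$ weakly for $f\in L^2$. Extend the solutions
$\eta_i$ of \eqref{riesz} by zero, and let $\eta$ be a weak limit point. Then
$\eta$, $1_\Sigma\eta_t$ and $P^*\eta$ lie in $L^2(\R^2)$, and $PP^*\eta=f$ in
$\Omega$. Cut $\eta$ off in $s$, and cut it off in $t$ by functions that vary
only inside $\Sigma$. Then translate slightly in $s$ and mollify. This shows that
$\eta\in\Hh_\theta$. So $\eta$ is the unique solution of \eqref{riesz}.
\end{proof}

\section{Proofs}

\subsection{Proof of density in nonpositive curvature
(Theorem~\ref{thm:density}\,(a))}

Lift a smooth loop to a curve $\gamma:\R\to\tilde M$. It is {\bf $g$-periodic}
for a deck transformation $g$, that is, $\gamma(t+1)=g\gamma(t)$.

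\step{1}{Reduction to $L^1$ approximation in one irreducible factor.}

\smallskip
Suppose that $u_i$ are $g$-periodic eternal solutions with
$\int_0^1d(u_i(0,t),\gamma(t))\,dt\to0$. Since $d(u_i,\varphi_s\gamma)$ is a
periodic subsolution, it tends to zero uniformly for each $s>0$. By
Lemma~\ref{le:C0}, the loop lies in $\overline\Ee$.

The heat equation splits along the de Rham decomposition. On the Euclidean factor
choose the origin so that $gx=Ox+b$ with $Ob=b$. Expand $\gamma(t)-tb$ in
$O$-periodic eigenfunctions of $\p_t^2$ and truncate. This gives the required
eternal solutions.

The other factors are permuted by $g$. On a cycle $X^l$ we may write
$g(x_1,\dots,x_l)=(x_2,\dots,x_l,g'x_1)$. A $g$-periodic curve is then the same
as a single curve in $X$ with $\gamma(t+l)=g'\gamma(t)$. After rescaling, we may
therefore assume that $\gamma$ is a $g$-periodic curve in a space $X$ as in
Lemma~\ref{le:chain}.

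\step{2}{An approximate solution.}

\smallskip
Fix $\eps>0$. Approximate $\gamma$ by a step function, and pass a line of the
class in Lemma~\ref{le:chain} through each value. Join consecutive lines by
chains, and assign very short intervals to the inserted lines. We obtain lines
$c_j$ and numbers $r_j$ and $t_j<t_{j+1}$, $j\in\Z$, with $t_0=0$ and
\[
   \sum_{j=0}^{m-1}\int_{t_j}^{t_{j+1}}d(\gamma(t),c_j(r_j))\,dt<\eps .
\]
After successive shifts of parameter, $c_{j-1}$ and $c_j$ satisfy \eqref{link} at
an end $\sigma_j\infty$, where $\sigma_j=\sigma_{j+m}=\pm1$. Moreover, for some
$\ell\in\R$,
\[
   t_{j+m}=t_j+1,\qquad c_{j+m}(r+\ell)=gc_j(r),\qquad r_{j+m}=r_j+\ell .
\]
Consider the step function equal to $r_j$ on $(t_j,t_{j+1})$. Approximate it
within $\eps$ in $L^1(0,1)$ by $\ell t$ plus a trigonometric polynomial. Let
$\vartheta$ be the corresponding eternal solution of $\vartheta_s=\vartheta_{tt}$.
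For large $\omega\in2\pi\Z$ set
\[
   \theta=\vartheta+\eps e^{-\omega^2s}\cos\omega t .
\]
Each map $c_j\circ\theta$ solves \eqref{heat}. Move the $t_j$ periodically by
$O(1/\omega)$ so that $\cos\omega t_j=\sigma_j$, and set
$J_j=[t_j-\frac1\omega,t_j+\frac1\omega]$. Let $\tau=-\omega^2s\ge0$. For
$0\le j\le m$ we have $\sigma_j\theta\ge\frac\eps2e^\tau-Ce^{\tau/2}$ on $J_j$.
Hence \eqref{link} gives
\begin{equation}\label{jump}
   d(c_{j-1}\circ\theta,c_j\circ\theta)\le Ce^{\omega^2s}
   \qquad\text{for $s\le0$ and $t\in J_j$,}
\end{equation}
with $C$ independent of $\omega$.

\step{3}{Correction to an exact solution.}

\smallskip
Choose a partition of unity $\chi_j$ on $\R$ with $\chi_{j+m}(t+1)=\chi_j(t)$,
such that $\chi_j$ rises from $0$ to $1$ on $J_j$, falls to $0$ on $J_{j+1}$, and
satisfies $|\chi_j''|\le C\omega^2$. For a $g$-periodic solution $u$ set
\[
   F(s)=\sum_{j=0}^{m-1}\int\chi_j\,d(u,c_j\circ\theta)\,dt .
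\]
The distances are subsolutions, and $\chi_{j-1}''=-\chi_j''$ on $J_j$.
Periodicity, the triangle inequality and \eqref{jump} give
\[
   F'\le\sum_{j=0}^{m-1}\int_{J_j}|\chi_j''|\,
        d(c_{j-1}\circ\theta,c_j\circ\theta)\,dt\le C\omega e^{\omega^2s}.
\]
Let $u^i$ be the solution whose value at time $-i$ equals $c_j\circ\theta$
between $J_j$ and $J_{j+1}$ and is interpolated along minimal geodesics on the
$J_j$. Then $F(-i)\to0$ by \eqref{jump}. So $F\le C/\omega+o(1)$ on $[-i,0]$.

Fix $T>0$ and a smooth $g$-periodic solution $\bar u$ on $[-T-2,\infty)$. At time
$-T-2$ the $L^1$ distance from $u^i$ to $\bar u$ is bounded in $i$. Hence the
uniform distance is bounded from time $-T-1$ on. Now \eqref{hess} bounds $u^i_t$
in $L^2([-T-1,-T]\times[0,1])$. Since $|u^i_t|^2$ is a subsolution, $u^i_t$ is
uniformly bounded for $s\ge-T$.

A subsequence therefore converges to an eternal solution $u$ with
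$F(0)\le C/\omega$. For large $\omega$ we get
$\int_0^1d(u(0,t),\gamma(t))\,dt<4\eps$. This proves
Theorem~\ref{thm:density}\,(a).\qed

\subsection{Proof of the convex hull theorem (Theorem~\ref{thm:hull})}

There are seven steps. Steps 1--3 show, at the linear level, that the point to
which a zigzag collapses can be moved off the flat. Step 4 constructs the
nonlinear solutions, and Steps 5--7 build the hull.

Call a subspace of $(\R^k)^\perp$ {\bf invariant} if all $R_1(r)$ preserve it. In
Steps 1--3 fix an invariant subspace $U\ne0$, and write $L_0,V_0$ for
$L_{\theta_0},V_{\theta_0}$. We use the following computation of
Agmon--Nirenberg type \cite{AN}. If $u_s=H(s)u$ with $H(s)$ symmetric on
$L^2(\R)$, then $q=\langle Hu,u\rangle/\|u\|^2$ satisfies
\begin{equation}\label{rayleigh}
   (\log\|u\|)_s=q,\qquad
   q_s=2\,\frac{\|Hu-qu\|^2}{\|u\|^2}+\frac{\langle H_su,u\rangle}{\|u\|^2}
   \ge-\|H_s\| .
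\end{equation}

\step{1}{There is a nonzero solution $w_0:\R^2\to U$ of $L_0w_0=0$ with
$\|w_0\|_{\kappa_0,1/2}<\infty$ for some $\kappa_0>0$.}

\begin{proof}
Choose $\kappa$ with $R_1\ge16\kappa$ on $U$. Apply Proposition~\ref{prop:G} with
this $\kappa$, and set $\kappa_0=\kappa_-$. Let $s_1\ll s_0$ and $A_1=e^{-s_1}$.
Solve $Pu=0$ for $s\ge s_1$, where $u(s_1)$ is a fixed nonzero $U$-valued bump
function supported in $\{\sin^2t\ge\frac12\}$.

In \eqref{rayleigh}, with $H=-S$, we have $q(s_1)\ge2\kappa A_1^2$ and
$q_s\ge-CA_1^3$. Hence $q\ge\kappa A_1^2$ on $[s_1,s_1+A_1^{-3/2}]$. Let
$\chi(s)$ rise from $0$ to $1$ on $[s_1,s_1+A_1^{-2}]$. In $L^2(\Omega)$ we get
\[
   \|\chi u\|\ge C^{-1}A_1^{-3/4}e^{\kappa A_1^{1/2}/2},\qquad
   \|P(\chi u)\|=\|\chi_su\|\le CA_1 .
\]
Set $h=e^{-\phi}\chi u$ and $w_0=h-G_{\theta_0}L_0h$. By
Proposition~\ref{prop:G}\,(b), $w_0\ne0$ if $A_1$ is large. Continue $w_0$ to
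$s>0$ by the equation. The other properties follow from (a) and (d).
\end{proof}

For $s\ge0$ we have $|V_0|\le Ce^{-2s}$. So the $L^1$ and $L^2$ norms of
$e^{|t|/4}w_0(s)$ are $O(e^{s/16})$. Write $\hat f(\xi)=\int e^{i\xi t}f\,dt$.
The function
\begin{equation}\label{W}
   W(\xi)=\hat w_0(0,\xi)+\int_0^\infty e^{\xi^2s}\,\widehat{V_0w_0}(s,\xi)\,ds
\end{equation}
is holomorphic near $0\in\C$, with values in $U\otimes\C$. There
\begin{equation}\label{profile}
   \hat w_0(s,\xi)=e^{-\xi^2s}W(\xi)+O(e^{-s}).
\end{equation}

\step{2}{The function $W$ does not vanish identically near $0$.}

\begin{proof}
Suppose it does. Assume that $\|w_0(s)\|_2=O(e^{-as})$ as $s\to\infty$, which is
true for $a=0$. Interpolation with the weighted bound gives
$\|e^{\nu|t|}w_0(s)\|_1=O(e^{-(a-1/4)s})$ for some $\nu>0$. So \eqref{W} is
holomorphic on the rectangle $|\mathrm{Im}\,\xi|<\nu$,
$(\mathrm{Re}\,\xi)^2<a+\frac32$, and hence vanishes there. For real $\xi$ with
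$\xi^2\le a+1$ this means
\[
   \hat w_0(s,\xi)=-\int_s^\infty e^{\xi^2(s'-s)}\,
   \widehat{V_0w_0}(s',\xi)\,ds' .
\]
For $\xi^2>a+1$ use Duhamel's formula from time $0$. Both parts are
$O(e^{-(a+1)s})$ in $L^2$. By induction, $w_0$ decays faster than every
exponential.

On the other hand, $\sup_t|\p_sV_0|$ is integrable at $s=+\infty$. Apply
\eqref{rayleigh} from a time at which $w_0\ne0$. It shows that $q$ is bounded
below, so $w_0$ decays at most exponentially. This is a contradiction.
\end{proof}

Let $\vartheta_\xi=e^{i\xi t-\xi^2s}$. Let $\mathcal P$ be the space of real
valued finite linear combinations of the $\vartheta_\xi$ with $\xi$ rational and
$0<|\xi|\le\frac14$. For $\theta=\theta_0+\vartheta e_1$ with
$\vartheta\in\mathcal P$, the potential $V_\theta$ decays exponentially as
$s\to\infty$. So a solution of $L_\theta w=0$ that is integrable in $t$ has a
{\bf mass}
\[
   \mm(w)=\lim_{s\to\infty}\int w(s,t)\,dt .
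\]

\step{3}{There are $\vartheta\in\mathcal P$ and $\kappa>0$ with the following
property. For every small $\eps\ne0$, the zigzag
$\theta=\theta_0+\eps\vartheta e_1$ admits a solution $w$ of $L_\theta w=0$ with
$\|w\|_{\kappa,1/2}<\infty$ and $0\ne\mm(w)\in U$.}

\begin{proof}
For $\vartheta\in\mathcal P$ expand $V_\theta=V_0+\eps V_1+\eps^2V_2+\dots$. With
$y=A\cos t$ we have
\begin{align*}
   V_1&=2y_t\vartheta_tR_1(y)+y_t^2\vartheta R_1'(y),\\
   V_2&=\vartheta_t^2R_1(y)+2y_t\vartheta_t\vartheta R_1'(y)
        +\tfrac12y_t^2\vartheta^2R_1''(y).
\end{align*}
Use Proposition~\ref{prop:G} and forward continuation to solve
\[
   L_0w_1=V_1w_0,\qquad L_0w_2=V_1w_1+V_2w_0 .
\]
At each use we lower the exponent $\kappa$ to absorb powers of $A$. Set
$h=w_0+\eps w_1+\eps^2w_2$ and $w=h-G_\theta L_\theta h$, again continued
forward. Then $w$ is $U$-valued and $L_\theta w=0$. The error $L_\theta h$ is
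$O(\eps^3)$, both in a norm $|\cdot|_{\kappa,1/2}$ and in $L^1(\{s\ge0\})$. Hence
\[
   \mm(w)=\mm_0+\eps\mm_1+\eps^2\mm_2+O(\eps^3),\qquad
   \mm_2=\iint_{\R^2}(V_0w_2+V_1w_1+V_2w_0).
\]
It suffices to show that the quadratic map $\vartheta\mapsto\mm_2$ is not zero on
$\mathcal P$.

Let $B(\xi,\eta)$ be its complex bilinear polarization, evaluated at
$(\vartheta_\xi,\vartheta_\eta)$. The corresponding functions $w_1,w_2$ make
sense for all complex $\xi,\eta$ near $0$ and depend holomorphically on them.
Indeed, the slow exponential growth of $\vartheta_\xi$ only lowers the exponent
$\nu$ slightly. For $s\ge0$ they satisfy $\|e^{|t|/8}w_i(s)\|_1\le Ce^{s/8}$.

For $s\ge0$, every term of the integrand of $\mm_2$ contains a factor
$O(e^{-s})$, with the single exception of $\vartheta_t^2R_1(0)w_0$. So the
integrals of all other terms, and the whole integral over $s\le0$, are
holomorphic near $(0,0)$. The exceptional term contributes
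\[
   -\xi\eta\,R_1(0)\int_0^\infty e^{-(\xi^2+\eta^2)s}\,\hat w_0(s,\xi+\eta)\,ds .
\]
By \eqref{profile} we obtain, for small real $\xi,\eta\ne0$,
\[
   B(\xi,\eta)=-\frac{\xi\eta\,R_1(0)W(\xi+\eta)}{2(\xi^2+\xi\eta+\eta^2)}
   +B_0(\xi,\eta),
\]
where $B_0$ is holomorphic near $(0,0)\in\C^2$. If $\mm_2=0$ on $\mathcal P$,
then
\[
   \xi\eta\,R_1(0)W(\xi+\eta)=2(\xi^2+\xi\eta+\eta^2)B_0(\xi,\eta)
\]
for small nonzero rational $\xi,\eta$, hence for all small complex ones. Put
$\eta=e^{2\pi i/3}\xi$. The right side vanishes, and $\xi+\eta=e^{\pi i/3}\xi$.
Since $R_1(0)$ is injective on $U$, we get $W\equiv0$. This contradicts Step 2.
\end{proof}

\step{4}{Construction of a compact family of eternal solutions on the line.}

\smallskip
Choose a real even Schwartz function whose Fourier transform is supported in
$[-\frac12,\frac12]$ and equals $2\pi$ on $[-\frac14,\frac14]$. Let $\varpi(s,t)$
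be the eternal solution of the scalar heat equation that it generates. For a
sequence $\sigma_j\in\R^k$ with $|\sigma_{j+1}-\sigma_j|\le\delta_0$ set
\[
   \theta_\sigma=\theta_0+\sum_{j\in\Z}\sigma_j\,\varpi(s,t-2\pi j).
\]
By Poisson summation, this sum recovers $\vartheta_\xi$ from its samples
$\vartheta_\xi(0,2\pi j)$ whenever $|\xi|\le\frac14$. In particular it recovers
constants. Hence for $s\le0$ its $t$-derivatives are bounded by
$C\delta_0(1+|s|)^3e^{|s|/4}$. Fix $\delta_0$ so small that every $\theta_\sigma$
is a zigzag and all nonzero vectors of $\mathcal L$ are longer than $4\delta_0$.
Fix a continuous matrix function $\beta$ on $\R^k$ with
$\beta(r+\ell)=O_\ell\beta(r)$ and $\beta(r)=I$ for $|r|\le\delta_0$.

The orthogonal complement in $(\R^k)^\perp$ of an invariant subspace is
invariant. Repeated use of Step 3 therefore gives
$\vartheta^1,\dots,\vartheta^m\in\mathcal P$ and solutions $h_i$ of the linear
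equations for $\theta_0+\vartheta^ie_1$, such that
\begin{equation}\label{span}
   \text{no proper invariant subspace contains all of
   $\mm(h_1),\dots,\mm(h_m)$.}
\end{equation}
We may assume that $|\vartheta^i(0,\cdot)|<\delta_0/2$ and that
$\|h_i\|_{2\kappa,1/2}<\infty$ for some $\kappa>0$.

Given $\sigma$ and a sequence $a_j\in\R^m$ with $|a_j|\le\delta_1$, set
$\theta=\theta_\sigma$ and
\[
   h=\sum_{j\in\Z}\sum_{i=1}^m a_j^i\,\beta(\sigma_j)\,h_i(s,t-2\pi j).
\]
By the equations for the $h_i$, we have
$\|h\|_{\kappa,0}+|L_\theta h|_{3\kappa/2,0}\le C\delta_1$. Take $G_\theta$ with
exponents $\kappa_-=\kappa$ and $\kappa_+=3\kappa/2$, and consider the equation
\begin{equation}\label{fix}
   w=h+G_\theta\bigl(Q_\theta(w)-L_\theta h\bigr).
\end{equation}
Near zero, $Q_\theta$ is a smooth map from $\|\cdot\|_{\kappa,0}$ to
$|\cdot|_{3\kappa/2,0}$ that vanishes to second order, with bounds independent of
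$\theta$. For small $\delta_1$, the contraction principle gives a unique small
solution $w$ of \eqref{fix}. It solves \eqref{local}, and it is smooth in $(a_j)$
with uniformly bounded derivatives. Continue $\Phi(\theta+w)$ to $s>0$ by the
heat flow.

By Proposition~\ref{prop:G}\,(d), this solution does not change when a vector
$\ell\in\mathcal L$ is added to all $\sigma_j$. So it depends only on an element
$\alpha$ of
\[
   \Ii=\bigl\{(\sigma_j,a_j)_{j\in\Z}\in(\T\times\R^m)^\Z:\
   d(\sigma_j,\sigma_{j+1})\le\delta_0,\ |a_j|\le\delta_1\bigr\}.
\]
We denote it by $u_\alpha:\R^2\to M$. The space $\Ii$ is compact in the product
topology, and the following hold.
\begin{enumerate}
\item[(U1)] The map $(\alpha,s,t)\mapsto u_\alpha(s,t)$ is continuous.
\item[(U2)] Shifting $\alpha$ by one index translates $u_\alpha$ by $2\pi$ in
$t$.
\end{enumerate}
Indeed, by Proposition~\ref{prop:G}\,(c) each Picard iterate of \eqref{fix} is
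continuous in $(\sigma,a)$ for locally uniform convergence, and the iterates
converge uniformly. This gives (U1) for $s\le0$. For $s>0$ use that the curves
$u_\alpha(0,\cdot)$ have a common Lipschitz bound. Property (U2) follows from (d).

\medskip
Call $\alpha$ {\bf strict} if all $d(\sigma_j,\sigma_{j+1})<\delta_0$. Call a
continuous map $f$ from a metric space to $M$ {\bf attainable} if the following
holds. For every compact subset $Z$ of its domain and every $\eps>0$, there are a
period $p$, a time $s$ and a continuous family $\alpha(z)\in\Ii$ of strict
$p$-periodic sequences such that
\[
   d\bigl(u_{\alpha(z)}(s,t),f(z)\bigr)<\eps
   \qquad\text{for all $z\in Z$ and $t\in\R$.}
\]
Precomposition with a continuous map preserves attainability. We write
$[x,y]_\tau$, $\tau\in[0,1]$, for the minimal geodesic between nearby points.

\step{5}{{\rm(a)} An attainable loop is a uniform limit of eternal loops.
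{\rm(b)} Suppose $f:Z\times[0,1]\to M$ is attainable and each path $f(z,\cdot)$
has diameter less than $\rho$. Then
$\bar f(z,\tau)=[f(z,0),f(z,1)]_\tau$ is attainable.}

\begin{proof}
Let $Z$ be compact and let $F:Z\times S^1\to M$ be attainable. Take $p,s,\alpha$
for a given $\eps$. For a large multiple $p'$ of $p$ set
\[
   \alpha'(z)_j=\alpha(z,j/p')_j .
\]
This is a continuous family of strict $p'$-periodic sequences. For $j_0\in p\Z$,
the shift of $\alpha'(z)$ by $j_0$ is close in $\Ii$ to $\alpha(z,j_0/p')$,
uniformly in $z$ and $j_0$ as $p'\to\infty$. By (U1), the map $u$ is uniformly
continuous on $\Ii\times\{s\}\times[0,2\pi p]$. With (U2) we obtain
\begin{equation}\label{modulate}
   d\bigl(u_{\alpha'(z)}(s,2\pi p't),F(z,t)\bigr)<2\eps
   \qquad\text{for all $z$ and $t$.}
\end{equation}
When $Z$ is a point, this is (a).

For (b) we may assume that $Z$ is compact. Choose a continuous function
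$\chi:[0,1]\times S^1\to[0,1]$ such that each $\chi(\tau,\cdot)$ equals the
indicator of $[0,\tau]$ outside a set of measure at most $\eps$. Apply
\eqref{modulate} to $f(z,\chi(\tau,t))$, with parameter $(z,\tau)$. Let $u$ be
the rescaled solution that starts at the resulting loop. Let
\[
   \bar u(s,\cdot)=\bar f\bigl(z,e^{s\p_t^2}\chi(\tau,\cdot)\bigr).
\]
This also solves \eqref{heat}, because $\bar f(z,\cdot)$ is a geodesic. For small
$\eps$ both solutions start in $B_\rho(f(z,0))$, and by the maximum principle
they stay there. By Lemma~\ref{le:convex}, $\Theta(u,\bar u)$ is a subsolution.
Its initial integral is $O(\eps)$, so it is uniformly $O(\eps)$ for $s\ge1$. As
$s\to\infty$, the map $\bar u$ converges uniformly in $(z,\tau,t)$ to a point
within $O(\eps)$ of $\bar f(z,\tau)$. This proves (b).
\end{proof}

\step{6}{For some $\eps_0>0$ the map $\pi_0(r,x)=x$ is attainable on
\[
   E_0=\{(r,x)\in\T\times M:\ d(c(r),x)<\eps_0\}.
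\]}

\begin{proof}
By a {\bf family} we mean an attainable map $F(r,b,a)$ such that $F(r,b,0)=c(r)$
and $\p_aF$ exists and is continuous. Here $r\in\T$, the parameter $b$ ranges
over a compact convex set, and $a$ ranges over a small ball about zero in a
Euclidean space.

We construct a first family. Let $2\pi p$, with $p$ an integer, be a common
period of the $\vartheta^i$. For $b$ in the standard simplex of $\R^m$ and small
$a\in\R^m$, define a strict sequence $\alpha$ by
\[
   \sigma_j=r+\sum_ib_i\vartheta^i(0,2\pi j)e_1,\qquad
   a_j=\begin{cases}a,&j\in p\Z,\\0,&\text{otherwise.}\end{cases}
\]
Then $\theta=\theta_0+r+\sum b_i\vartheta^ie_1$. Fix $0<\omega<p^{-2}$. For
$2\pi p$-periodic functions on $\{s\ge0\}$ use the norm
$\sup(|w|+e^{\omega s}|w_t|)$. By Duhamel's formula, the Cauchy problem for
$L_\theta w=f$ is boundedly solvable in this norm, for $C^1$ initial data and
$f=O(e^{-2\omega s})$. The term $Q_\theta(w)$ is of this size, since it is
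quadratic in $(\theta_t,w_t)$.

For small $a$, the contraction principle therefore continues the solution $w$ of
\eqref{fix} to $s\ge0$ in this space, with uniformly bounded first and second
$a$-derivatives. Hence $u_\alpha(s,\cdot)$ converges to a point $F(r,b,a)$,
uniformly in all variables. So $F$ is continuous and attainable, and the bound on
second derivatives makes $\p_aF$ continuous. Thus $F$ is a family. If $r=0$, $b$
is the $i$-th vertex and only $a^i$ is nonzero, then $L_\theta h=0$ in
\eqref{fix}. In this case $\p w/\p a^i$ at $a=0$ is the periodization of $h_i$.
So
\begin{equation}\label{derivative}
   \p_{a^i}F(0,b,0)=\mm(h_i)/(2\pi p).
\end{equation}

Given any family $F$, define its {\bf double} by
\[
   F'\bigl(r,(b,b',\tau),(a,a',a'')\bigr)
   =\bigl[F(r-\tau,b,a),\,F(r+\tau,b',a')\bigr]_{1/2+a''},
\]
where $\tau\in\R^k$ and $|\tau|\le\rho/8$. For small $a,a'$, the map $F$ sends
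the straight segment between its two arguments to a path of diameter less than
$\rho$. By Step 5\,(b), $F'$ is a family.

Let $\mathcal Y$ be the set of all fields of subspaces
$r\mapsto Y(r)=\mathrm{im}\,\p_aF(r,b,0)$, where $F$ is an iterated double of the
first family and $b$ is fixed. Taking $\tau=0$ shows that each field recurs after
doubling, and that $\mathcal Y$ is closed under sums. Let $\bar Y(r)$ be the sum
of all $Y(r)$. We regard it as a subspace of $\R^n$, depending on $r\in\R^k$, by
means of the parallel frame. Taking $\tau\ne0$ shows that
\[
   \bar Y(r)\supset\R^k,\qquad \bar Y(r)\supset J(r,\tau)\,\bar Y(r+\tau).
\]
Here $J(r,\tau)$ is the derivative of the midpoint of $c(r-\tau)$ and $c(r+\tau)$
with respect to the second point. By the Jacobi equation,
\[
   J(r,\tau)=\tfrac12I+\tfrac14R(\cdot,\tau)\tau+O(|\tau|^3).
\]
Interchanging $r$ and $r+\tau$, we see that $\dim\bar Y$ is constant. So the
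second inclusion is an equality for small $\tau$. Hence $\bar Y(r+\tau)$ is
within $O(|\tau|^2)$ of $\bar Y(r)$, and $\bar Y$ is constant. It is then
preserved by $J(r,\tau)$, and therefore by all the matrices $R_1$. By
\eqref{span} and \eqref{derivative}, $\bar Y=\R^n$.

Since $\T$ is compact and $\mathcal Y$ is closed under sums, there are one family
$F$ and one $b$ such that $\p_aF(r,b,0)$ is onto for all $r$. Restrict $a$ to the
orthogonal complement of its kernel. The inverse function theorem with parameters
gives a continuous function $a(r,x)$ on some $E_0$ with $F(r,b,a(r,x))=x$. So
$\pi_0$ is attainable.
\end{proof}

\step{7}{Construction of $N$.}

\smallskip
We imitate the construction of an envelope of holomorphy. Define metric spaces
and maps inductively by
\begin{gather*}
   E_{j+1}=\bigl\{(e,\tau)\in C([0,1],E_j)\times[0,1]:\
   \mathrm{diam}\,\pi_j(e([0,1]))<\rho\bigr\},\\
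   \pi_{j+1}(e,\tau)=[\pi_je(0),\pi_je(1)]_\tau .
\end{gather*}
By Steps 5 and 6, every $\pi_j$ is attainable. Embed $E_j$ in $E_{j+1}$ by means
of constant paths and $\tau=0$. The maps $\pi_j$ have the following lifting
property.
\begin{enumerate}
\item[(L)] Let $Z$ be compact and $e:Z\to E_j$ continuous. Then there is a
continuous map $\tilde e(z,x)\in E_j$, defined for $x$ uniformly close to
$\pi_je(z)$, with $\pi_j\tilde e(z,x)=x$ and $\tilde e(z,\pi_je(z))=e(z)$.
\end{enumerate}
This is clear for $j=0$. For the induction, let $(e_z,\tau_z)\in E_{j+1}$ and let
$x$ be close to its image. Move the geodesic $[\pi_je_z(0),\pi_je_z(1)]$ so that
it passes through $x$ at time $\tau_z$, with parallel translated velocity. This
displaces its endpoints by small vectors $X_0,X_1$. Displace the point
$\pi_je_z(\tau)$ by $(1-\tau)X_0+\tau X_1$, using parallel transport along
minimal geodesics and the exponential map. Lift the displaced path by (L) for
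$E_j$, with parameter space $Z\times[0,1]$. This proves (L).

Call two points of $\bigcup_jE_j$ equivalent if, for some $j$, they are joined by
a path in a fiber of $\pi_j$. Let $N$ be the set of classes and $\pi:N\to M$ the
induced map. By (L), a continuous local section of $\pi_j$ passes through every
point of $E_j$. Two sections that are equivalent at $x_0$ are equivalent near
$x_0$. To see this, apply (L) to the union of two small closed balls and a
connecting path in the fiber, and then vary $z$ with $x$ fixed.

The images of sections thus form the basis of a topology on $N$, for which $\pi$
is a local homeomorphism. The same use of (L) shows that paths in $E_j$ project
to continuous paths in $N$. Conversely, a path or loop in $N$ is covered by
finitely many sections. So it lifts to a path or loop in some $E_j$, after
finitely many arbitrarily short pauses are inserted. During the pauses the lift
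moves in a fiber.

Shrinking the path $e$ shows that $(e,0)$ is equivalent to $e(0)$, and that
$(e,1)$ is equivalent to $e(1)$. Thus $\tau\mapsto(e,\tau)$ projects to a lift of
the minimal geodesic, joining the classes of $e(0)$ and $e(1)$. This proves (ii).
It also shows that $N$ is connected, because $E_0$ is.

The space $N$ is Hausdorff. Indeed, suppose that the images of two sections over
a small ball meet. By (ii), their values at any point are joined by a lift of a
constant path, so they are equal. Give $N$ the pulled back metric.

The classes of the points $(r,c(r))\in E_0$ define the lift $\tilde c$ in (i).
The projection of a loop in $N$ is a uniform limit of attainable loops, so (iii)
follows from Step 5\,(a) and Lemma~\ref{le:C0}. Finally, all loops in a small
ball about $c(0)$ lift to $N$, so $\overline\Ee$ has nonempty interior. This
proves Theorem~\ref{thm:hull}.\qed

\subsection{Proof of density in the remaining cases
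(Theorem~\ref{thm:density}\,(b),\,(c))}

By (a) we may assume that $M$ is not flat. Let $\gamma$ be a smooth loop. If it
is not contractible, choose a closed geodesic in its free homotopy class.
Otherwise choose any nonconstant closed geodesic, which exists by the theorem of
Lyusternik and Fet. In case (b) let $c$ be this geodesic. In case (c) let $c$ be
a maximal flat torus containing it, and let $e_1$ be a regular direction. Then
Hypothesis~\ref{hyp} holds.

It suffices to prove that the manifold $N$ of Theorem~\ref{thm:hull} is complete.
For then $\pi$ is a covering, the loop $\gamma$ lifts by (i), and
$\gamma\in\overline\Ee$ by (iii). We adapt the argument by which Cheeger and
Gromoll \cite{CG} show that the distance to a convex boundary is concave.

Consider the piecewise smooth paths in $M$ that start at some $c(r)$ and have no
lift starting at $\tilde c(r)$. Let $l>0$ be the infimum of their lengths. If
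$l=\infty$, then $N$ is complete by the Hopf--Rinow theorem. Suppose that
$l<\infty$.

The infimum is attained by a unit speed geodesic $\sigma:[0,l]\to M$. Otherwise
the lifts of all such geodesics would fill a compact set. By the Hopf--Rinow
argument, this set would contain every point at distance less than $l$ from
$\tilde c(\T)$. Then all paths slightly longer than $l$ would lift as well.
Moreover $\dot\sigma(0)$ is normal to $c$, since otherwise $\sigma$ could be
shortened near its initial point.

Let $X$ be the parallel field along $\sigma$ with $X(0)=e_1$. Then
$\sec(X,\dot\sigma)>0$ on $[0,l]$. In case (c) this holds because $R$ is
parallel. Set $f(r,\tau)=\exp_{\sigma(\tau)}(rX(\tau))$ for small $r\in\R$. The
Jacobi equation gives
\[
   |\p_\tau f|^2=1-r^2\sec(X,\dot\sigma)+O(r^3).
\]
Choose $r_1>0$ small. For $0<|r|\le r_1$, the path $f(r,\cdot)$ starts on $c$ and
is shorter than $l$, so it lifts. The restriction of $\sigma$ to $[0,l)$ also
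lifts. We obtain a continuous lift $\tilde f$ on $[-r_1,r_1]\times[0,l]$ minus
the point $(0,l)$.

The points $\tilde f(\pm r_1,l)$ are joined by a short path that goes around the
missing point. By (ii), the geodesic $f(\cdot,l)$ lifts with these endpoints. By
uniqueness of lifts, this lift agrees with $\tilde f(r,l)$ for $r\ne0$. The local
section of $\pi$ through its midpoint therefore agrees with $\tilde f$ on a
connected punctured neighborhood of $(0,l)$. So $\tilde f$ extends to $(0,l)$,
and $\sigma$ lifts. This contradiction proves Theorem~\ref{thm:density}.\qed

\end{document}
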